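\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand\BC{\mathbb C}
\newcommand\BZ{\mathbb Z}
\newcommand\BP{\mathbb P}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\De{\Delta}
\newcommand\inv{^{-1}}
\newcommand\BS{\operatorname{BS}}
\newcommand\Aff{\operatorname{Aff}}
\newcommand\Ker{\operatorname{Ker}}

\begin{document}
\title[Hurwitz curves of small degree]
{Hurwitz curves of small degree with prescribed fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Hurwitz C-group with $m$ generators and $r$ relations is the
group of a Hurwitz curve of degree $m(3\lceil\sqrt r\,\rceil+1)$, whatever the
lengths of the relations are. The order $\sqrt r$ is optimal.
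We also realize Kulikova's non-Hopfian group $\BS(2,3)\times\BZ$ in degree $9$.
This answers the question of Suciu whether $12$ is the smallest possible degree.
We prove that $9$ is the minimum for this group with its given meridians.
\end{abstract}
\maketitle

\section{Introduction}

Let $H\subset\BP^2$ be a Hurwitz curve, that is, a real surface which behaves
like an algebraic curve with respect to a fixed pencil of lines. Such curves were
introduced by Moishezon \cite{Mo}, and they are isotopic to singular symplectic
curves. Take a generic line of the pencil as the line at infinity. There are two
basic problems about the group $\pi_1(\BC^2-H)$.

(a) Which groups occur?

(b) In which degree does a given group occur?

\noindent
Kulikov solved (a) in \cite{Ku}. The groups which occur are the
\emph{Hurwitz C-groups}
\begin{equation}\label{pres}
G=\langle x_1,\dots,x_m\mid l=x_1\cdots x_m\ \text{is central},\quad
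x_{j_k}=u_kx_{i_k}u_k\inv,\ k=1,\dots,r\rangle,
\end{equation}
where $u_1,\dots,u_r$ are arbitrary words. Kulikova \cite{Kva} deduced that the
non-Hopfian group $\BS(2,3)\times\BZ$ occurs, where
$\BS(p,q)=\langle a,t\mid t\inv a^pt=a^q\rangle$. So Zariski's question on
residual finiteness has a negative answer for Hurwitz curves.

Problem (b) was taken up by Suciu \cite{Su}. As he points out, the degree in
Kulikov's construction grows exponentially with the lengths of the $u_k$, and it
is $768$ for Kulikova's group. He obtained the degree $4m$ when the relations
express invariance under at most three braids on $m$ strings, and the degree $12$
for $\BS(k,k+1)\times\BZ$ with $k=1,2$. He proved that the latter groups need
degree at least $4$, and he left open whether $12$ is the smallest degree.

In this paper we show that the lengths of the relations play no role in (b).
The group (\ref{pres}) occurs in degree $em$ for every
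\[
e\ge 3\lceil\sqrt r\,\rceil+1,
\]
and $3$ can be replaced by $2$ if $i_k\ne j_k$ for all $k$
(Theorem \ref{realization}, \S4). The order $\sqrt r$ cannot be improved
(Proposition \ref{order}). In particular all the groups $\BS(k,k+1)\times\BZ$
occur in degree $9$, so the answer to Suciu's question is negative. We also prove
that $9$ is the exact minimum if the meridians are required to be those of
\cite{Su} (Theorem \ref{minimal}, \S5). For other choices of meridians we do not
exclude the degrees from $4$ to $8$.

The curves are obtained from a union of members of a pencil with multiple base
points. Each of these points is deformed with a twist, and each twist adds one
relation. Twisting a part of a curve goes back to Moishezon \cite{Mo} and
Auroux--Donaldson--Katzarkov \cite{ADK}. The use of a half twist to add a relation
is due to Kulikov \cite{Ku}, and Suciu \cite{Su} described his examples as twisted
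pencils of quartics. The new observation is that a double or triple base point
already has room for a relation of any length. The sections are as follows.
\newline
\S2 Hurwitz curves and their groups
\newline
\S3 Pencils with multiple base points
\newline
\S4 Twisted deformation of multiple points
\newline
\S5 Lower bounds for the degree

\section{Hurwitz curves and their groups}

\subsection{Braid monodromy}
Fix a point $O\in\BP^2$ and consider the pencil of lines through $O$.
A \emph{Hurwitz curve} $H\subset\BP^2-\{O\}$ is the image of a smooth map of a
closed oriented surface with the following properties. Outside a finite set, the
map is an embedding which meets the lines of the pencil transversely and
positively. Near each of the remaining points, it is the normalization of a reduced
complex analytic curve. The \emph{degree} $d$ is the number of points of $H$ on a
generic line of the pencil. The \emph{components} of $H$ are the images of the
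connected components of the surface. We put $\BC^2=\BP^2-L_\infty$ for a generic
line $L_\infty$ of the pencil.

The braid group $B_d$ acts on the free group $F_d=\langle y_1,\dots,y_d\rangle$ by
\[
\si_i(y_i)=y_iy_{i+1}y_i\inv,\qquad \si_i(y_{i+1})=y_i,\qquad
\si_i(y_j)=y_j\quad(j\ne i,i+1).
\]
For $n\le d$ we regard $B_n$ and $F_n$ as subgroups of $B_d$ and $F_d$. We denote
by $\De_n^2$ the full twist, which is central in $B_n$. For a factorization
$\mathbf b=(b_1,\dots,b_\nu)$ of $\De_d^2=b_1\cdots b_\nu$, let $N(\mathbf b)$ be
the normal subgroup of $F_d$ generated by all $b_k(y)y\inv$ with $y\in F_d$. Put
$G(\mathbf b)=F_d/N(\mathbf b)$. For $\gamma\in B_d$ the conjugate
$\gamma\mathbf b\gamma\inv$ is again a factorization of $\De_d^2$, and
\begin{equation}\label{conj}
N(\gamma\mathbf b\gamma\inv)=\gamma(N(\mathbf b)).
\end{equation}

The braid monodromy of $H$ is a factorization of $\De_d^2$ into conjugates of the
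local braids of its non-transverse points. The local braid is $\si_1$ for a simple
tangency. It is $\De_n^2$ for an ordinary $n$-fold point whose branches are
transverse to the pencil.

\begin{Theorem}\label{BMF}{\rm(\cite{Mo,KK,Ku})}
{\rm(1)} If $\mathbf b$ is the braid monodromy of $H$, then
$\pi_1(\BC^2-H)\cong G(\mathbf b)$, and the $y_i$ are meridians. The product
$y_1\cdots y_d$ is central, and the quotient by it is $\pi_1(\BP^2-H)$.

{\rm(2)} Every factorization of $\De_d^2$ into conjugates of $\si_1$ and of
$\De_m^2$ is the braid monodromy of a Hurwitz curve of degree $d$. Its singular
points are ordinary $m$-fold points, one for each conjugate of $\De_m^2$.
\end{Theorem}

We say that $H$ \emph{realizes} the presentation (\ref{pres}) if there is an
isomorphism $\pi_1(\BC^2-H)\cong G$ which takes the set of meridians onto the set
of conjugates of $x_1,\dots,x_m$.

\subsection{Substitution}
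The next lemma is the algebraic form of a deformation of an ordinary multiple point.

\begin{Lemma}\label{subst}
Suppose that $\mathbf b$ has a factor $g\De_n^2g\inv$, and define
$\alpha:F_n\to G(\mathbf b)$ by $\alpha(y)=g(y)$. Let $\mathbf c$ be a
factorization of $\De_n^2$ in $B_n$. Let $\mathbf b'$ be obtained from
$\mathbf b$ by replacing this factor with $g\mathbf cg\inv$. Then $G(\mathbf b')$
is the quotient of $G(\mathbf b)$ by the normal closure of $\alpha(N(\mathbf c))$.
\end{Lemma}

\begin{proof}
A braid in $B_n$ fixes $y_{n+1},\dots,y_d$. So the new factors give the relations
$g(N(\mathbf c))$, and the old factor gives the relations $g(\De_n^2(y)y\inv)$,
$y\in F_n$. The latter follow from the former, because the factors of $\mathbf c$,
and hence their product, act trivially on $F_n/N(\mathbf c)$.
\end{proof}

\subsection{Hurwitz equivalence}
We identify an $n$-tuple of elements of a group $G$ with a homomorphism
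$\tau:F_n\to G$. We write $\tau\sim\tau'$ if $\tau'=\tau\circ\gamma$ for some
$\gamma\in B_n$. This relation is generated by the move
$(a,b)\mapsto(aba\inv,a)$ on adjacent entries, whose inverse is
$(a,b)\mapsto(b,b\inv ab)$. For $m\ge2$, put
\[
G_0=\langle x_1,\dots,x_m\mid l=x_1\cdots x_m\ \text{is central}\rangle
\cong F_{m-1}\times\langle l\rangle,\qquad X=(x_1,\dots,x_m).
\]
We write $X^s$ for the $sm$-tuple which consists of $s$ copies of $X$. The
following lemma is well known in the theory of Hurwitz spaces.

\begin{Lemma}\label{rotation}{\rm(cf.\ \cite{BF,Au})}
Let $X'$ be a cyclic rotation of $X$ and let $u\in G_0$. Then $uX'u\inv\sim X$.
\end{Lemma}

\begin{proof}
Moving $x_1$ to the right by inverse moves, we get
$(x_2,\dots,x_m,w\inv x_1w)$ with $w=x_1\inv l$. As $w$ commutes with $x_1$, this is
a rotation of $X$. Its product is again $l$, so all rotations of $X$ are equivalent.
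Moving $x_1$ to the right by direct moves, we get $x_1(x_2,\dots,x_m,x_1)x_1\inv$.
Since conjugation preserves $\sim$, it follows that $X\sim x_1Xx_1\inv$. The same
argument for the rotations gives $X\sim x_iXx_i\inv$ for every $i$. Finally, the
elements $u$ with $X\sim uXu\inv$ form a subgroup.
\end{proof}

\section{Pencils with multiple base points}

\subsection{Construction}
Fix $m\ge2$ and $s\ge 2$. Take $q\ge1$ and $e>sq$. Let $f,g$ be forms of degree $q$
which meet transversely in $q^2$ points $P_1,\dots,P_{q^2}$. The closure
$Y\subset\BP^2\times\BP^1$ of the graph of $(f:g)$ is the blow-up of these points.
Let $E_k$ be the exceptional curves. The curves of degree $e$
\[
a_0f^s+a_1f^{s-1}g+\dots+a_sg^s=0,\qquad \deg a_i=e-sq,
\]
correspond to the divisors cut on $Y$ by $\mathcal O(e-sq,s)$, so they form a very
ample linear system on $Y$. Take a general pencil in it. This is a Lefschetz pencil.
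Thus all its members are reduced and the general member is smooth and irreducible.
The pencil has $e^2-s^2q^2$ simple base points on $Y$, none of them on the $E_k$.
Let $\varphi:Y\dashrightarrow\BP^1$ be the associated map.

Choose a general line $L_\infty$, then general values $c_1,\dots,c_m\in\BP^1$, and
then a general point $O\in L_\infty$. Let $C_i\subset\BP^2$ be the member over
$c_i$, and put
\[
C=C_1\cup\dots\cup C_m.
\]
This curve has degree $em$. It has an ordinary $sm$-fold point at each $P_k$, and
its other singularities are $e^2-s^2q^2$ ordinary $m$-fold points.

In the same way, let $D$ be the union of $m$ general members of a general pencil of
plane curves of degree $s$. It has degree $sm$, and its singularities are $s^2$
ordinary $m$-fold points. For both curves, the lines through $O$ have only simple
tangencies and are transverse to all branches at the singular points.

\subsection{Fundamental groups}
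Put $S=\BP^1-\{c_1,\dots,c_m\}$. Take arcs from a base point to the $c_i$ which are
disjoint except at the base point. They give generators $\xi_1,\dots,\xi_m$ of
$\pi_1(S)$ with $\xi_1\cdots\xi_m=1$. The group of a union of general members of a
pencil is known (see \cite{CE}). We include a proof because we need to follow the
meridians.

\begin{Lemma}\label{pencil}
There is an isomorphism $\pi_1(\BC^2-C)\cong G_0$ with the following properties.
It takes the meridians of $C_i$ onto the conjugates of $x_i$. It identifies
$\varphi_*$ with the map $G_0\to\pi_1(S)$, $x_i\mapsto\xi_i$. It takes
$y_1\cdots y_{em}$ to $l^e$. The same holds for $D$, with $s$ in place of $e$.
\end{Lemma}

\begin{proof}
Put $U=\BC^2-C$. The general fiber $F$ of $\varphi:U\to S$ is connected, and every
fiber is non-empty and reduced. By Nori's lemma \cite[Lemma 1.5]{No}, these
conditions imply that
\[
\pi_1(F)\to\pi_1(U)\to\pi_1(S)\to1
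\]
is exact. Let $K$ be the image of $\pi_1(F)$. As $c_i$ is general, $\varphi$ is a
trivial fibration over a punctured disk around $c_i$. Hence a meridian of $C_i$
centralizes $K$. So do all its conjugates, since $K$ is normal. The meridians
generate $\pi_1(U)$, and therefore $K$ is central.

As $\pi_1(S)$ is free, we get $\pi_1(U)\cong K\times\pi_1(S)$, and $K$ injects into
$H_1(U)=\BZ^m$. Thus $\varphi_*$ and the abelianization embed $\pi_1(U)$ in
$\pi_1(S)\times\BZ^m$. The meridians of $C_i$ go onto the elements
$(v\xi_iv\inv,\mathbf e_i)$, $v\in\pi_1(S)$, where $\mathbf e_i$ is the $i$-th unit
vector. The map $x_i\mapsto(\xi_i,\mathbf e_i)$ embeds $G_0$ with the same image.
This gives the isomorphism. Finally, $y_1\cdots y_{em}$ is a small loop around $O$,
where $\varphi$ is regular with value in $S$. So it goes to $(1,(e,\dots,e))$,
which is the image of $l^e$. The proof for $D$ is the same.
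\end{proof}

Let $\mathbf b$ and $\mathbf c$ be the braid monodromies of $C$ and $D$. We identify
$G(\mathbf b)$ with $G_0$ by Lemma \ref{pencil}. The point $P_k$ contributes a
factor $g_k\De_{sm}^2g_k\inv$ to $\mathbf b$. Here $g_k(y_1),\dots,g_k(y_{sm})$ is a
geometric basis of loops in a small vertical disk near $P_k$, transported to the base
line. Let $\alpha_k:F_{sm}\to G_0$ be the homomorphism $y\mapsto g_k(y)$. For $D$,
Lemma \ref{pencil} gives a surjection $\beta:F_{sm}\to G_0$ with kernel
$N(\mathbf c)$.

\begin{Lemma}\label{tuple}
We have $\alpha_k\sim X^s$ for every $k$, and $\beta\sim X^s$.
\end{Lemma}

\begin{proof}
In $Y$, the vertical disk near $P_k$ can be pushed onto a large disk in
$E_k-\{\infty\}\cong\BC$, where $\infty$ is the vertical direction. So, up to
conjugation, $\varphi_*\circ\alpha_k$ is induced by
$\psi=\varphi|_{E_k}:E_k\to\BP^1$. This map has degree $s$ and is unramified over the
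$c_i$, and $\psi(\infty)\ne c_i$.

Perturb the tree of arcs defining $\xi_1,\dots,\xi_m$ so that it avoids
$\psi(\infty)$ and the critical values of $\psi$. Its preimage consists of $s$
disjoint copies of the tree. Join their centers to the base point of the disk by
disjoint arcs, each arriving between the last and the first edge. We obtain a
geometric basis of the disk whose image in $\pi_1(S)$ consists of $s$ conjugates of
the tuple $(\xi_1,\dots,\xi_m)$. By Lemma \ref{pencil}, a meridian of $C_i$ is
determined by its image in $\pi_1(S)$. So the image of this basis in $G_0$ has the form
\[
(v_1Xv_1\inv,\dots,v_sXv_s\inv).
\]
Any two geometric bases differ by a braid. Hence $\alpha_k\sim X^s$ by
Lemma \ref{rotation}. For $\beta$, take as $\psi$ the restriction of the pencil map
of $D$ to the base line, which also has degree $s$.
\end{proof}

\section{Twisted deformation of multiple points}

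\subsection{One relation}
Consider a relation $x_j=ux_iu\inv$ with $u\in G_0$. Let $s=3$, or let $s=2$ and
$i\ne j$. Let $X'$ be the rotation of $X$ which ends with $x_i$, and let $X''$ be the
rotation which begins with $x_j$. Define $\tau:F_{sm}\to G_0$ by
\[
\tau=(uX'u\inv,\,X'')\quad\text{if } s=2,\qquad
\tau=(uX'u\inv,\,X'',\,X)\quad\text{if } s=3.
\]
Then $\tau\sim X^s$ by Lemma \ref{rotation}. Moreover $\tau(y_m)=ux_iu\inv$ and
$\tau(y_{m+1})=x_j$.

\begin{Lemma}\label{twist}
The normal closure of $\tau(\si_m(\Ker\tau))$ in $G_0$ is the normal closure of
$ux_iu\inv x_j\inv$.
\end{Lemma}

\begin{proof}
Modulo the relation $ux_iu\inv=x_j$ we have $\tau\circ\si_m=\tau$. This gives one
inclusion.

For the other, we claim that $x_j=\tau(w)$ for a word $w$ in the letters $y_n$ with
$n\ne m,m+1$. For $s=3$, take the letter for $x_j$ in the third block. Suppose that
$s=2$. The available letters of the second block give all $x_n$ with $n\ne j$, and
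these generate $G_0$ modulo the central element $l$. Thus $u=u'l^\nu$, where $u'$ is
a word in them. As $i\ne j$, the element $ux_ju\inv$ is given by an available letter
of the first block. The claim follows from $x_j={u'}\inv(ux_ju\inv)u'$.

Now $y_{m+1}w\inv\in\Ker\tau$ and $\si_m(y_{m+1}w\inv)=y_mw\inv$. The image of the
last element under $\tau$ is $ux_iu\inv x_j\inv$.
\end{proof}

\subsection{Realization theorem}

\begin{Theorem}\label{realization}
Let $G$ be given by {\rm(\ref{pres})} with $m\ge2$ and $r\ge1$. Put $s=2$ if
$i_k\ne j_k$ for all $k$, and $s=3$ otherwise. Then for every
$e\ge s\lceil\sqrt r\,\rceil+1$, the presentation is realized by a Hurwitz curve $H$
of degree $em$. The singularities of $H$ are $e^2$ ordinary $m$-fold points, and
\[
\pi_1(\BC^2-H)\cong G,\qquad \pi_1(\BP^2-H)\cong G/\langle l^e\rangle.
\]
\end{Theorem}

\begin{proof}
Put $q=\lceil\sqrt r\,\rceil$. Repeating a relation if necessary, we may assume that
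$r=q^2$. Take $C$, $D$, $\mathbf b$ and $\mathbf c$ as in \S3. Let $\tau_k$ be the
tuple attached in \S4.1 to the $k$-th relation.

By Lemma \ref{tuple}, there are $\gamma_k,\delta_k\in B_{sm}$ with
\[
\alpha_k\circ\gamma_k=\tau_k=\beta\circ\delta_k.
\]
Replacing $g_k$ by $g_k\gamma_k$ does not change the factor $g_k\De_{sm}^2g_k\inv$.
So we may assume that $\alpha_k=\tau_k$. Put
\[
\mathbf c_k=(\si_m\delta_k\inv)\,\mathbf c\,(\si_m\delta_k\inv)\inv.
\]
This is a factorization of $\De_{sm}^2$, and (\ref{conj}) gives
\[
N(\mathbf c_k)=\si_m(\delta_k\inv(\Ker\beta))=\si_m(\Ker\tau_k).
\]

For each $k$, replace the factor $g_k\De_{sm}^2g_k\inv$ of $\mathbf b$ by
$g_k\mathbf c_kg_k\inv$. We get a factorization $\mathbf b'$ of $\De_{em}^2$. Its
factors are conjugates of $\si_1$ together with $(e^2-s^2q^2)+q^2s^2=e^2$ conjugates
of $\De_m^2$. By Theorem \ref{BMF}, it is the braid monodromy of a Hurwitz curve $H$
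with the stated singularities.

By Lemmas \ref{subst} and \ref{twist}, $G(\mathbf b')$ is the quotient of $G_0$ by the
relations $x_{j_k}=u_kx_{i_k}u_k\inv$. Thus it is $G$. The generators
$y_1,\dots,y_{em}$ have not been changed. So the assertions on the meridians and on
$\pi_1(\BP^2-H)$ follow from Lemma \ref{pencil}.
\end{proof}

\subsection{Examples}
A \emph{C-group} is a group $\Gamma$ with generators $x_1,\dots,x_n$ and finitely many
relations of the form $x_j=ux_iu\inv$. Following Kulikova \cite{Kva}, we present
$\Gamma\times\langle l\rangle$ in the form (\ref{pres}) with $m=n+1$, by adding the
generator $x_{n+1}=(x_1\cdots x_n)\inv l$. We call this the \emph{standard
presentation} of $\Gamma\times\BZ$.

\begin{Corollary}
If $\Gamma$ is a C-group with $n$ generators and $r\ge1$ relations, then
$\Gamma\times\BZ$ is realized in degree $(n+1)(3\lceil\sqrt r\,\rceil+1)$.
\end{Corollary}

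For a word $u$ in $x_1,x_2$, put
$\Gamma_u=\langle x_1,x_2\mid x_2=ux_1u\inv\rangle$. We apply
Theorem \ref{realization} with $m=3$, $r=1$, $s=2$ and $e=3$.

\begin{Corollary}\label{nine}
For every $u$, the standard presentation of $\Gamma_u\times\BZ$ is realized by a
Hurwitz curve $H_u$ of degree $9$ with nine ordinary triple points. Its components have
degrees $6$ and $3$, and $\pi_1(\BP^2-H_u)\cong\Gamma_u\times\BZ/3\BZ$.
\end{Corollary}

Here $C$ is a union of three cubics of a pencil with a common node. Its $6$-fold point
is replaced by a twisted copy of three conics of a pencil.

Take $u=(x_1\inv x_2)^k$ with $k\ge1$, and put $t=x_1$ and $a=x_1\inv x_2$. The relation
becomes $ta=a^kta^{-k}$, that is, $t\inv a^kt=a^{k+1}$. Thus $\Gamma_u=\BS(k,k+1)$. The
generators of the standard presentation are $t$, $ta$ and $(t^2a)\inv l$, as in \cite{Su}.

\begin{Corollary}
For every $k\ge1$, the group $\BS(k,k+1)\times\BZ$ is the group of a Hurwitz curve of
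degree $9$. In particular, there is a Hurwitz curve of degree $9$ whose affine and
projective complements have non-Hopfian fundamental groups.
\end{Corollary}

The groups $\BS(k,k+1)\times\BZ$ are not quasi-projective \cite{Su}, so no algebraic
curve has them as its group.

\section{Lower bounds for the degree}

\subsection{Number of relations}

\begin{Proposition}\label{order}
For each $r$ there is a group of the form {\rm(\ref{pres})}, with $m=3$ and $r$
relations, such that every Hurwitz curve with this group has degree $d>\sqrt r$.
\end{Proposition}

\begin{proof}
Let $\Gamma$ be the C-group
$\langle a,t\mid [a,t^kat^{-k}]=1,\ k=1,\dots,r\rangle$ and put $G=\Gamma\times\BZ$.
Then $G$ maps onto the wreath product $A\rtimes\langle t\rangle$, where $A$ is free
abelian on the elements $a_k=t^kat^{-k}$, $k\in\BZ$. By the Wang sequence, the
coinvariants of $H_2(A)=\Lambda^2A$ inject into $H_2(A\rtimes\langle t\rangle)$. They are
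free abelian on the classes $a_0\wedge a_k$, $k\ge1$. The first $r$ of these classes come
from commuting pairs in $G$. Hence $H_2(G)$ has rank at least $r$, and every presentation
of $G$ has at least $r$ relations.

On the other hand, consider a germ with $n$ sheets and Milnor number $\mu$. Its local braid
has exponent sum $\mu+n-1$. It contributes at most $n-1$ relations to $G(\mathbf b)$, as it
preserves $y_1\cdots y_n$. The exponent sum of $\De_d^2$ is $d(d-1)$. Therefore
$r\le d(d-1)$.
\end{proof}

\subsection{Local affine representations}
Let $\Aff(\BC)$ be the group of maps $z\mapsto\kappa z+b$ with $\kappa\neq0$. We call
$\kappa$ the \emph{multiplier}. An element with $\kappa\ne1$ has a unique fixed point, and
its centralizer fixes this point. The centralizer of a non-trivial translation consists of
translations. In particular, a non-abelian subgroup has trivial centralizer. Fix
$\la\in\BC^*$ which is not a root of unity. An element with multiplier $\la^w$ is said to
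have \emph{weight} $w$.

Consider a germ of a reduced curve on a smooth complex surface and an embedded resolution of
it. Let $E_v$ be the components of the total transform. Their dual graph is a tree, whose
vertices are the exceptional curves and the branches. By Mumford's computation \cite{Mu}, the
local group of the complement is generated by meridians $h_v$ of the $E_v$ which satisfy
\begin{equation}\label{mumford}
[h_v,h_{v'}]=1\ \text{ for adjacent } v,v',\qquad
h_v^{E_v^2}\prod_{v'\text{ adjacent to }v}h_{v'}=1\ \text{ for exceptional } v.
\end{equation}
The product is taken in a suitable order. Let $\rho$ be a representation of the local group
in $\Aff(\BC)$ such that the meridian of each branch has a non-zero integral weight. Let
$w_v$ be the weight of $\rho(h_v)$. Then $\sum w_vE_v$ is the total transform of the weighted
sum of the branches.

\begin{Lemma}\label{local}
{\rm(1)} If $w_v=0$, then $\rho(h_v)=1$.

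{\rm(2)} Suppose that each connected component of the subgraph $\{w_v=0\}$ has at most two
neighbors. Then the image of $\rho$ fixes a point of $\BC$, and hence it is abelian.

{\rm(3)} The assumption of {\rm(2)} holds if all branches have positive weight, or if there
are at most two branches.
\end{Lemma}

\begin{proof}
(1) Let $V$ be the set of vertices $v$ such that $\rho(h_v)$ is a translation by some
$b_v\ne0$. These vertices are exceptional. If $v'$ is adjacent to $v\in V$, then
$\rho(h_{v'})$ is a translation, so either $v'\in V$ or $\rho(h_{v'})=1$. Thus
(\ref{mumford}) gives $\sum_{v'\in V}(E_v\cdot E_{v'})b_{v'}=0$ for all $v\in V$. The
intersection form is negative definite, so $V$ is empty.

(2) If $w_v\ne0$, let $z_v$ be the fixed point of $\rho(h_v)$. Adjacent vertices of non-zero
weight have the same $z_v$. Let $Z$ be a component of $\{w_v=0\}$, and let $v'$ be a neighbor
of $Z$, adjacent to $v\in Z$. By (1) and the relation at $v$, there is a second neighbor $v''$,
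and $\rho(h_{v'})\rho(h_{v''})=1$. So $z_{v'}=z_{v''}$. As the graph is connected, all $z_v$
coincide.

(3) In the first case all $w_v$ are positive. For the second case, let $P$ be a connected
component of $\{w_v>0\}$. If $P$ contains no branch, then $W=\sum_{v\in P}w_vE_v$ satisfies
$W\cdot E_v\ge0$ for all $v\in P$, which contradicts $W^2<0$. The same applies to
$\{w_v<0\}$. So each neighbor of a component $Z$ of $\{w_v=0\}$ is joined to a branch by a
path outside $Z$. As the graph is a tree, different neighbors lead to different branches.
\end{proof}

\subsection{Pseudo-holomorphic curves}
Contract $\BP^2-\{O\}$ linearly towards a line. This makes a Hurwitz curve $H$ symplectic and
keeps it complex analytic near its singular points. Hence we may assume that $H$ is
$J$-holomorphic for a tame almost complex structure $J$ which is standard near these points.

We use the following standard facts \cite{Gr,McD}. Intersections of distinct irreducible
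$J$-curves are positive. Irreducible $J$-curves of degree at most $2$ are embedded spheres.
There is a unique $J$-line through two points, and a unique $J$-conic through five points of
which no three are on a $J$-line. If $J$ is integrable near $p$, the $J$-lines through $p$
become the fibers of an $S^2$-bundle over $S^2$ after blowing up $p$. This bundle projection
induces a branched covering on the normalization of any irreducible $J$-curve other than a
fiber.

\begin{Theorem}\label{ST}{\rm(Siebert--Tian \cite{ST})}
A smooth connected symplectic surface in $\BP^2$ of degree at most $17$ is symplectically
isotopic to an algebraic curve.
\end{Theorem}

\begin{Lemma}\label{two}
Let $e\in\{1,2\}$. Let $R$ and $Q$ be smooth $J$-curves of degrees $2e$ and $e$ which meet
transversely. Then $\pi_1(\BP^2-(R\cup Q))$ is abelian.
\end{Lemma}

\begin{proof}
The isotopy of $R$ given by Theorem \ref{ST} extends to a symplectic isotopy of $\BP^2$. So we
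may assume that $R$ is algebraic. Join the standard structure $J_0$ to $J_1=J$ by tame
structures $J_t$ for which $R$ is holomorphic. Let $M$ be the space of pairs $(t,Q')$, where
$Q'$ is an embedded $J_t$-sphere of degree $e$.

The normal bundle of $Q'$ has degree $e^2$. By automatic regularity \cite{HLS}, $M$ is a
manifold and $M\to[0,1]$ is a submersion. Each fiber is the continuous image of the connected
space of $2$ or $5$ points in general position. Hence $M$ is connected.

Prescribing a point and the tangent line there lowers the degree of the normal bundle to
$e^2-2\ge-1$, so this condition is also regular \cite{Ba}. Therefore the triples $(t,Q',p)$
such that $Q'$ is tangent to $R$ at $p$ form a manifold of dimension $\dim M-2$. Take an
algebraic curve $Q_0$ of degree $e$ which is smooth and transverse to $R$. A generic path in
$M$ from $(1,Q)$ to $(0,Q_0)$ then consists of curves transverse to $R$. So $R\cup Q$ is
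isotopic to $R\cup Q_0$. The complement of two smooth algebraic curves meeting transversely
has abelian fundamental group \cite{OS}.
\end{proof}

\subsection{Minimality of the degree nine}

\begin{Theorem}\label{minimal}
Suppose that $\Gamma_u$ has a non-abelian representation in $\Aff(\BC)$ for which the
multiplier $\la$ of $x_1$ is not a root of unity. Then the least degree of a Hurwitz curve
which realizes the standard presentation of $\Gamma_u\times\BZ$ is $9$. This applies to
$\BS(k,k+1)\times\BZ$ for every $k\ge1$.
\end{Theorem}

\begin{proof}
For $\BS(k,k+1)$, take $t(z)=kz/(k+1)$ and $a(z)=z+1$. By Corollary \ref{nine}, only the lower
bound has to be proved.

Let $H$ realize the presentation. Sending $l$ to $1$, we get a non-abelian representation
$\rho$ of $\pi_1(\BC^2-H)$. As $H_1(\BC^2-H)\cong\BZ^2$, the curve has two components $R$ and
$Q$. Their meridians are conjugate to $x_1$ and $x_3$, so they have weights $1$ and $-2$. The
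central element $y_1\cdots y_d$ is killed by $\rho$. Thus $\rho$ is defined on
$\pi_1(\BP^2-H)$, and $\deg R=2\deg Q$. We assume that $\deg Q\le2$ and derive a contradiction.
Choose $J$ as in \S5.2. Then $Q$ is smooth.

\medskip\noindent
\emph{Case 1: $R$ is smooth at every point of $R\cap Q$.}
At each singular point of $H$, either all branches have weight $1$ or there are two branches.
By Lemma \ref{local}, the restriction of $\rho$ to a small ball around the point fixes a point
of $\BC$. So it is given by the character $\la^{n_R-2n_Q}$, where $n_R$ and $n_Q$ are the local
linking numbers with $R$ and $Q$.

In each ball, replace $R$ and $Q$ by small analytic deformations which are smooth and
transverse. Glue them to the rest of the curves by a cut-off. We get smooth symplectic surfaces
$R_1$ and $Q_1$, which are holomorphic for some tame structure. The local characters extend over
the deformed complements, again by linking numbers. By van Kampen's theorem,
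$\pi_1(\BP^2-(R_1\cup Q_1))$ has a representation with the same image as $\rho$. This
contradicts Lemma \ref{two}.

\medskip
In the remaining cases $R$ is a quartic, $Q$ is a conic, and $R$ has multiplicity
$\mu\in\{2,3\}$ at some $p\in R\cap Q$. Blow up $p$. Let $E$ be the exceptional curve and let
$R',Q'$ be the strict transforms. The $J$-lines through $p$ give a bundle over $S^2$. A general
fiber $F$ meets $R'$, $Q'$ and $E$ in $4-\mu$, $1$ and $1$ points.

The map $\BP^2-H\to S^2$ is a surjective submersion, and outside a finite set it is a fiber
bundle with connected fiber. A small loop around an exceptional value lifts to the boundary of a
disk transverse to the fiber. Hence $\pi_1(F-(R'\cup Q'\cup E))$ maps onto $\pi_1(\BP^2-H)$. It
is therefore enough to show that $\rho$ is abelian on one general fiber.

\medskip\noindent
\emph{Case 2: $\mu=2$.}
The weight of $E$ is $2-2=0$. By Lemma \ref{local}(1), $\rho$ extends to the complement of
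$R'\cup Q'$. In this complement a general fiber is a sphere with three punctures. The
normalization of $R'$ is a connected double covering of $S^2$, so it has a ramification point.
Let $p'\in R'$ be its image.

At $p'$ the curve $R'$ has one branch, so $R'\cup Q'$ has at most two. Thus $\rho$ is abelian
in a small ball around $p'$. This is clear if $p'$ is a smooth point, and otherwise it follows
from Lemma \ref{local}. A general fiber near $p'$ meets the ball in a disk which contains at
least two of the three punctures. The loops in this disk generate the group of the punctured
fiber. So $\rho$ is abelian, a contradiction.

\medskip\noindent
\emph{Case 3: $\mu=3$.}
Now $R'$, $Q'$ and $E$ are smooth sections, of weights $1$, $-2$ and $1$. A general fiber again
has three punctures. We have $R'\cdot Q'=8-3=5$. As in Case 2, it suffices to find a point
$p'\in R'\cap Q'$ near which $\rho$ is abelian.

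If $R'$ and $Q'$ meet outside $E$, take such a point. It has two branches, so
Lemma \ref{local} applies. Otherwise $R'$ and $Q'$ have contact of order $5$ at
$p'=Q'\cap E$, and $E$ is transverse to both. The resolution of this germ is a chain of five
exceptional curves with weights $0,-1,-2,-3,-4$. The curve $E$ meets the first of them, and
$R'$ and $Q'$ meet the last. The only vertex of weight zero has two neighbors, so
Lemma \ref{local}(2) applies. This contradiction completes the proof.
\end{proof}

\end{document}
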